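\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ba}{{\boldsymbol{\alpha}}}
\newcommand{\bb}{{\boldsymbol{\beta}}}
\allowdisplaybreaks
\begin{document}

\title{Optimal Kusuoka-Stroock gradient bounds for the filtering equation with correlated noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove pathwise gradient bounds, in every $L^p$, for the un-normalised conditional distribution of a degenerate signal that is correlated with the observation noise. Under a UFG condition of order $\ell$, each derivative of degree $a$ costs a factor
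\[
t^{-a/2}\Big(\log\log\frac1t\Big)^{\frac{a-1}{2}+a\left(\frac1{a+1}+\dots+\frac1\ell\right)}
\]
as $t\to0$. An example shows that the exponent of the iterated logarithm is optimal for every $\ell$ and every sequence of degrees. For independent noises the logarithm is absent. In that case we obtain the theorem of Crisan, Litterer and Lyons without its compact support hypothesis, and with a random constant that has moments of all orders.
\end{abstract}

\section{Introduction}

The gradient bounds of Kusuoka and Stroock \cite{KS,Ku} measure how fast a degenerate diffusion smooths. Let $V_0,\dots,V_{d_1}$ be $C_b^\infty$ vector fields on $\R^N$ and let $P_t$ be the semigroup generated by $V_0+\frac12\sum_{i\ge1}V_i^2$. Under Kusuoka's UFG condition, which asks that the iterated brackets $V_{[\alpha]}$ span a finitely generated $C_b^\infty$-module,
\begin{equation}\label{KSbound}
\|V_{[\alpha_1]}\cdots V_{[\alpha_j]}P_t(V_{[\alpha_{j+1}]}\cdots V_{[\alpha_m]}\varphi)\|_p\le Ct^{-l}\|\varphi\|_p,\qquad t\in(0,1].
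\end{equation}
Here $2l$ is the total degree of the brackets.

Crisan, Litterer and Lyons \cite{CLL} extended (\ref{KSbound}) to the randomly perturbed semigroup of filtering theory. We consider this object in a more general form. Let $B$ and $Y$ be independent Brownian motions of dimensions $d_1$ and $d_2$, put $d=d_1+d_2$, and for $V_0,\dots,V_d$ and $h_1,\dots,h_{d_2}$ in $C_b^\infty$ let
\begin{align}
dX_t^x&=V_0(X_t^x)\,dt+\sum_{i=1}^{d_1}V_i(X_t^x)\circ dB_t^i+\sum_{k=1}^{d_2}V_{d_1+k}(X_t^x)\circ dY_t^k,\quad X_0^x=x,\label{signal}\\
Z_t^x&=\exp\sum_{k=1}^{d_2}\Big(\int_0^th_k(X_s^x)\,dY_s^k-\frac12\int_0^th_k(X_s^x)^2\,ds\Big),\nonumber\\
\rho_t\varphi(x)&=\E\big[\varphi(X_t^x)Z_t^x\,\big|\,Y_s,\ s\le t\big].\label{rho}
\end{align}
The main theorem of \cite{CLL} concerns the uncorrelated case $V_{d_1+1}=\dots=V_d=0$. It states that $\rho_t$ satisfies (\ref{KSbound}) with an almost surely finite constant $C(\omega)$ for $p=\infty$, and for all $p$ if $h$ has compact support.

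We treat arbitrary correlation fields $V_{d_1+k}$. We assume the UFG condition, of order $\ell$ say, for the brackets that contain at least one of $V_1,\dots,V_{d_1}$. Thus directions that are reached only with the help of the observation are allowed. We prove that, for all $p\in[1,\infty]$,
\begin{equation}\label{ourbound}
\|V_{[\alpha_1]}\cdots V_{[\alpha_j]}\rho_t(V_{[\alpha_{j+1}]}\cdots V_{[\alpha_m]}\varphi)\|_p\le C(\omega)\,t^{-l}\Big(\log\log\frac{e^e}{t}\Big)^{\kappa}\|\varphi\|_p,
\end{equation}
where $C(\omega)$ has moments of all orders and each bracket of degree $a$ contributes
\begin{equation}\label{kappa}
\kappa_\ell(a)=\frac{a-1}{2}+a\theta_a,\qquad\theta_a=\sum_{n=a+1}^{\ell}\frac1n,
\end{equation}
to $\kappa$. We also prove that $\kappa$ cannot be lowered. In particular the pathwise rate of \cite{CLL} is false for correlated noise, although we show that it survives in every moment at fixed times. The logarithm disappears when brackets with the correlation fields do not raise the degree. This covers the uncorrelated case, so our theorem contains that of \cite{CLL}.

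Smoothness of conditional laws under H\"ormander conditions goes back to Bismut and Michel \cite{BM}, Kusuoka and Stroock \cite{KSp}, and Chaleyat-Maurel and Michel \cite{CM}. Krylov \cite{Kr} and Qiu \cite{Q} gave analytic treatments. Bugini, Coghi and Nilssen \cite{BCN} obtain smooth densities for a fixed rough observation path, under a H\"ormander condition that includes brackets with the correlation fields. For a Langevin-type signal with correlated noise and coefficients of limited regularity, Pascucci and Pesce \cite{PP} prove pathwise Gaussian bounds for the filtering density and its first two velocity derivatives. As far as we know, neither (\ref{ourbound}) nor the need for a logarithmic correction appears in the literature.

The perturbation series of \cite{CLL} relies on the noise acting by multiplication operators, and we do not use it. We integrate by parts in $B$ alone, as in the partial Malliavin calculus of \cite{BM,KSp}. The matrix that transports brackets along the flow, and its approximation by iterated integrals, are taken from Kusuoka \cite{Ku}; Baudoin, Ouyang and Zhang \cite{BOZ} combined them with rough paths and scaling. Uniformity in $x$ comes from the greedy partitions of Cass, Litterer and Lyons \cite{CaLL}. Our integration by parts leaves a small remainder, which is removed by iteration, a device in the spirit of Hairer and Mattingly \cite{HM}. The exponent (\ref{kappa}) comes from two further steps. We average the integration by parts over many short blocks, and we treat each degree on its own time scale.

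Section \ref{sec:filter} describes the filtering problem and Section \ref{sec:main} states the results. In Section \ref{sec:proof} we deduce the main theorem from a one-sided estimate, Proposition \ref{onesided}. Section \ref{sec:path} contains the pathwise estimates and Section \ref{sec:step} the integration by parts on one interval. These are combined in Section \ref{sec:iter} to prove Proposition \ref{onesided}. Optimality is proved in Section \ref{sec:sharp}, and two auxiliary facts are proved in the appendix.

\section{The non-linear filtering problem}\label{sec:filter}

Let $\PP$ be the product Wiener measure under which $(B,Y)$ was introduced, and fix $x$. Under $d\tilde{\PP}=Z_1^x\,d\PP$ the process $\tilde B_t=Y_t-\int_0^th(X_s^x)\,ds$, $t\le1$, is a Brownian motion independent of $B$. It is the noise in the observation $Y$, and by (\ref{signal}) it also drives the signal $X^x$. The generator of the signal under $\tilde\PP$ is
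\[
A=V_0+\sum_{k=1}^{d_2}h_kV_{d_1+k}+\frac12\sum_{i=1}^dV_i^2.
\]
By the Kallianpur-Striebel formula, the conditional distribution of $X_t^x$ given the observation is $\pi_t\varphi=\rho_t\varphi/\rho_t\mathbf 1$. Moreover $\rho$ solves the Duncan-Mortensen-Zakai equation
\[
d\rho_t\varphi=\rho_t(A\varphi)\,dt+\sum_{k=1}^{d_2}\rho_t(h_k\varphi+V_{d_1+k}\varphi)\,dY_t^k;
\]
see \cite[Chapter 3]{BC}.

We shall work with a larger class of operators, which is stable under taking adjoints. Write $(W_t^0,\dots,W_t^d)=(t,B_t,Y_t)$ and let $X_{s,t}$ be the flow of (\ref{signal}). For arbitrary $c_0,\dots,c_d\in C_b^\infty(\R^N)$ put
\begin{gather*}
Z_{s,t}(x)=\exp\sum_{i=0}^d\int_s^tc_i(X_{s,r}(x))\circ dW_r^i,\\
U_{s,t}\varphi=Z_{s,t}\cdot(\varphi\circ X_{s,t}),\qquad\rho_{s,t}\varphi=\E_B[U_{s,t}\varphi],\qquad\rho_t=\rho_{0,t}.
\end{gather*}
Here $\E_B$ is integration over $B$ with $Y$ fixed. We recover (\ref{rho}) by taking $c_1=\dots=c_{d_1}=0$, $c_{d_1+k}=h_k$ and $c_0=-\frac12\sum_k(h_k^2+V_{d_1+k}h_k)$.

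Let $\cD_p$ be the space of those $\varphi\in C_b^\infty(\R^N)$ that lie in $L^p$ together with all their derivatives. Thus $C_0^\infty\subset\cD_p$ and $\cD_\infty=C_b^\infty$. We write $\|\cdot\|_{p\to p}$ for the $L^p$ operator norm on $\cD_p$. We shall see in Section \ref{sec:path} that, outside one null set, every $\rho_{s,t}$ preserves $\cD_p$ and $\rho_{s,t}=\rho_{s,r}\rho_{r,t}$ for $s\le r\le t$. Finally, $L^{\infty-}$ denotes $\bigcap_{q<\infty}L^q(\PP)$.

\section{The main theorem}\label{sec:main}

A multi-index is a finite word in the letters $0,\dots,d$, and $\ast$ denotes concatenation. The degree $\|\alpha\|$ is the length of $\alpha$ plus the number of its zeros. Set
\[
V_{[\emptyset]}=Id,\qquad V_{[i]}=V_i,\qquad V_{[\alpha\ast i]}=[V_{[\alpha]},V_i]\quad(\alpha\ne\emptyset).
\]
Let $A_1$ be the set of multi-indices whose first letter lies in $\{1,\dots,d_1\}$. Let $A_1^B\subset A_1$ consist of those with no letter larger than $d_1$. We write $A_1(\ell)$ and $A_1^B(\ell)$ for the subsets of degree at most $\ell$.

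\begin{definition}
The family $V_0,\dots,V_d$ satisfies the \emph{UFG condition of order $\ell$} if every $V_{[\alpha]}$, $\alpha\in A_1$, is a linear combination with $C_b^\infty$ coefficients of the $V_{[\beta]}$, $\beta\in A_1(\ell)$.
\end{definition}

This holds, for example, if the $V_{[\beta]}$, $\beta\in A_1(\ell)$, span $\R^N$ uniformly. If the correlation fields vanish it is Kusuoka's condition, as used in \cite{CLL}. Indeed, a bracket whose word begins with $(0,0)$ vanishes, and one whose word begins with $(0,i)$ changes only its sign when these two letters are exchanged.

\begin{definition}
The family is \emph{tame of order $\ell$} if $V_0,\dots,V_{d_1}$ alone satisfy the UFG condition of order $\ell$ and, for $\alpha\in A_1^B(\ell)$ and $i>d_1$, the bracket $[V_{[\alpha]},V_i]$ is a linear combination with $C_b^\infty$ coefficients of the $V_{[\beta]}$, $\beta\in A_1^B(\|\alpha\|)$.
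\end{definition}

Every uncorrelated UFG family is tame. Put $\lambda(t)=\log\log(e^e/t)$. For $m\ge j\ge0$ and $\alpha_1,\dots,\alpha_m\in A_1(\ell)$ we write
\begin{gather*}
\mathcal T_t=V_{[\alpha_1]}\cdots V_{[\alpha_j]}\,\rho_t\,V_{[\alpha_{j+1}]}\cdots V_{[\alpha_m]},\\
l=\frac12\sum_{i=1}^m\|\alpha_i\|,\qquad\kappa=\sum_{i=1}^m\kappa_\ell(\|\alpha_i\|),
\end{gather*}
with $\kappa_\ell$ as in (\ref{kappa}).

\begin{theorem}\label{main}
Let $V_0,\dots,V_d$ and $c_0,\dots,c_d$ be in $C_b^\infty$.
\begin{enumerate}
\item[(i)] Suppose that the UFG condition of order $\ell$ holds, and let $\alpha_1,\dots,\alpha_m\in A_1(\ell)$. There is a random variable $C(\omega)\in L^{\infty-}$, depending only on $Y$, such that almost surely
\[
\|\mathcal T_t\|_{p\to p}\le C(\omega)\,t^{-l}\lambda(t)^{\kappa}\qquad\text{for all }t\in(0,1],\ p\in[1,\infty].
\]
Moreover, for every $q<\infty$,
\[
\sup_{t\in(0,1]}\E\Big[\big(t^{l}\sup_p\|\mathcal T_t\|_{p\to p}\big)^q\Big]<\infty.
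\]
\item[(ii)] Suppose that the family is tame of order $\ell$, and let $\alpha_1,\dots,\alpha_m\in A_1^B(\ell)$. Then the same conclusions hold with $\kappa$ replaced by $0$.
\end{enumerate}
\end{theorem}

The rate in (i) is attained.

\begin{theorem}\label{sharp}
For every $\ell\ge2$ there are $C_b^\infty$ vector fields satisfying the UFG condition of order $\ell$, and multi-indices $\beta_1,\dots,\beta_\ell\in A_1(\ell)$ with $\|\beta_a\|=a$, such that the following holds with all $c_i=0$. For all $m\ge j\ge0$ and $\alpha_1,\dots,\alpha_m\in\{\beta_1,\dots,\beta_\ell\}$ there is a constant $c>0$ with
\[
\limsup_{t\to0}\ \inf_{p\in[1,\infty]}\frac{\|\mathcal T_t\|_{p\to p}}{t^{-l}\lambda(t)^\kappa}\ge c\qquad\text{almost surely.}
\]
\end{theorem}

\begin{remark}
For a single derivative $V_1\rho_t$ the optimal exponent is $\frac12+\frac13+\dots+\frac1\ell$. So no fixed power of $\lambda(t)$ works for all systems. Optimality refers to the class of all families of order $\ell$. A particular family may do better, as (ii) shows, and we do not determine the exponent of each individual family.
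\end{remark}

\begin{remark}
The boundedness of $h$ cannot be dropped. For $X_t^x=x+B_t$ and $h(x)=x$, Jensen's inequality gives $\log\rho_t\mathbf1(x)\ge xY_t-x^2t/2-t^2/4$. Hence $\|\rho_t\mathbf1\|_\infty\ge\exp(Y_t^2/(2t)-t^2/4)$. This has infinite mean, and by the law of the iterated logarithm it is not bounded by any power of $\lambda(t)$.
\end{remark}

The bounds pass to the normalised filter.

\begin{corollary}
In the filtering problem, Theorem \ref{main} holds with $\pi_t$ in place of $\rho_t$. The moments may be taken under $\PP$ or under $\tilde\PP$.
\end{corollary}

\begin{proof}
Lemma \ref{estimates}(1) below and Jensen's inequality bound $\|\rho_t\mathbf1\|_{C_b^m}$ and $\|1/\rho_t\mathbf1\|_\infty$ by $\E_BK\in L^{\infty-}$, uniformly in $t$. Hence $\sup_t\|1/\rho_t\mathbf1\|_{C_b^m}\in L^{\infty-}$. Now apply the Leibniz rule and Theorem \ref{main}, noting that deleting a vector field increases neither $l$ nor $\kappa$. The last claim follows from $Z_1^x\in L^2(\PP)$.
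\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We prove (i) and (ii) together, and call the latter the tame case. Let $\cA_1=A_1(\ell)$ in case (i) and $\cA_1=A_1^B(\ell)$ in the tame case, and let $\cA=\cA_1\cup\{\emptyset\}$. For $\ba=(\alpha_1,\dots,\alpha_k)\in\cA^k$ put
\[
V_\ba=V_{[\alpha_1]}\cdots V_{[\alpha_k]},\qquad\|\ba\|=\sum_i\|\alpha_i\|,\qquad\kappa(\ba)=\sum_{i:\,\alpha_i\ne\emptyset}\kappa_\ell(\|\alpha_i\|).
\]
We fix an upper bound $m\ge1$ for the number of derivatives. Constants $C$ are deterministic and may change from line to line. They depend only on $m$, $\ell$ and the coefficients, unless a subscript shows otherwise. The theorem rests on the following estimate.

\begin{proposition}\label{onesided}
There are constants $C,\nu\ge1$ and a $Y$-measurable random variable $\bar K\ge1$ in $L^{\infty-}$ with the following property. For every compact interval $H\subset[0,1]$ there is a $Y$-measurable random integer $L_H\ge1$, with $\PP(L_H>L)\le Ce^{-L}$ for all $L$, such that almost surely
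\begin{equation}\label{onesidedeq}
\|V_\ba\rho_{s,t}\|_{p\to p}\le C(t-s)^{-\|\ba\|/2}\Lambda(t-s)^{\kappa(\ba)}+C(\bar KL_H)^\nu
\end{equation}
and $\|\rho_{s,t}\|_{p\to p}\le2\bar K$, for all $s<t$ in $H$, $p\in[1,\infty]$ and $\ba\in\cA^m$. Here
\[
\Lambda(r)=L_H+\log_2(|H|/r).
\]
In the tame case (\ref{onesidedeq}) holds with $L_H=1$ and $\Lambda\equiv1$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
We first identify the adjoint of $\rho_{s,t}$. The reversed process $\check W_r=W_1-W_{1-r}$, $r\le1$, has the law of $W$. Let $\check X,\check U,\check\rho$ be built from $\check W$, the vector fields $-V_i$ and the functions $c_i-\operatorname{div}V_i$. These vector fields satisfy the same hypothesis as the $V_i$, since their brackets differ only by signs. We have
\[
X_{s,t}^{-1}=\check X_{1-t,1-s},\qquad\log\det\nabla X_{s,t}=\sum_i\int_s^t\operatorname{div}V_i(X_{s,r})\circ dW_r^i.
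\]
A change of variables therefore gives $U_{s,t}^*=\check U_{1-t,1-s}$. These identities are elementary for piecewise linear $W$, and they pass to the limit by Theorem \ref{rough} below. Hence $\rho_{s,t}^*=\check\rho_{1-t,1-s}$. If $p'$ is conjugate to $p$, testing against $C_0^\infty$ gives
\[
\|\rho_{s,t}V_\ba\|_{p\to p}\le\|V_\ba^*\check\rho_{1-t,1-s}\|_{p'\to p'}.
\]
Since $V_{[\alpha]}^*=-V_{[\alpha]}-\operatorname{div}V_{[\alpha]}$, the operator $V_\ba^*$ is a $C_b^\infty$-combination of the monomials obtained from $V_\ba$ by reversing the order and deleting some factors. So Proposition \ref{onesided} for $\check\rho$ bounds the right-hand side.

For $n\ge0$ let $L_n$ be the larger of $L_{[0,2^{-n}]}$ and of the integer attached to $\check\rho$ and $[1-2^{-n},1]$. Enlarge $\bar K$ so that it serves for both $\rho$ and $\check\rho$. The $L_n$ have exponential tails, uniformly in $n$. Therefore
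\[
M=\sup_n2^{-n/2}(\bar KL_n)^\nu\qquad\text{and}\qquad M'=\sup_n\frac{L_n}{\log(n+2)}
\]
belong to $L^{\infty-}$. For $M$, bound the supremum by the sum. For $M'$, use $\PP(M'>y)\le C\sum_n(n+2)^{-y}$.

Let $2^{-n-1}<t\le2^{-n}$ and write
\[
\mathcal T_t=\big(V_{[\alpha_1]}\cdots V_{[\alpha_j]}\rho_{0,t/2}\big)\big(\rho_{t/2,t}V_{[\alpha_{j+1}]}\cdots V_{[\alpha_m]}\big).
\]
A factor without vector fields has norm at most $2\bar K\le2M$. For a factor with at least one vector field we use (\ref{onesidedeq}), together with $\Lambda(t/2)\le3L_n$ and $(\bar KL_n)^\nu\le Mt^{-1/2}$. This gives
\[
\sup_p\|\mathcal T_t\|_{p\to p}\le CM^2\,t^{-l}L_n^\kappa.
\]
The moment bound follows from H\"older's inequality. The pathwise bound follows from $L_n\le M'\log(n+2)\le CM'\lambda(t)$. In the tame case $L_n=1$.
\end{proof}

\section{Pathwise representation of the derivatives and some preliminary estimates}\label{sec:path}

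Fix $\gamma=\frac12-\frac1{4\ell+4}\in(\frac13,\frac12)$. Let $\mathbf W$ be the Stratonovich lift of $(B,Y)$ to a geometric rough path, and let $\|\mathbf W\|_{\gamma,I}$ be its homogeneous $\gamma$-H\"older norm on $I$. We use the following standard facts; see \cite[Chapters 9--13 and 17]{FV}.

\begin{theorem}\label{rough}
(a) $\|\mathbf W\|_{\gamma,[0,1]}$ has a Gaussian tail, and $\mathbf W$ is almost surely the limit of its dyadic piecewise linear approximations. An iterated Stratonovich integral of $W$ of degree $n$ over a subinterval of $[0,1]$ is bounded by $C_n(1+\|\mathbf W\|_{\gamma,[0,1]})^n$.

(b) A differential equation with $C_b^\infty$ vector fields and drift, driven by a geometric $\gamma$-H\"older rough path, generates a flow of smooth diffeomorphisms. The flow and its spatial derivatives depend continuously on the rough path, locally uniformly. For $\mathbf W$ it is almost surely the Stratonovich flow.

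(c) Suppose that the time interval has length at most $1$ and the rough path has norm at most $1$. Then the flow minus the identity is bounded in $C_b^k$ by a constant that depends only on $k$, $\gamma$, the dimensions and finitely many $C_b^n$ norms of the vector fields. If a linear equation with $C_b^\infty$ coefficients evaluated along the flow is adjoined, its fundamental solution is bounded by a constant of the same kind.
\end{theorem}

By the last statement we may cut off the coefficients of an adjoined linear equation. The $C_b^k$ bound in (c), and the continuity in (b), then apply to its solution as well.

Put $\mathcal V_i=V_i+c_i$. For $\alpha\in\cA_1$ we have $[V_{[\alpha]},\mathcal V_i]=V_{[\alpha\ast i]}+(V_{[\alpha]}c_i)\,Id$. Under either hypothesis of Theorem \ref{main} we can therefore write
\begin{equation}\label{structure}
[V_{[\alpha]},\mathcal V_i]=\sum_{\beta\in\cA}(E_i^{\alpha\beta}+Q_i^{\alpha\beta})V_{[\beta]},\qquad\alpha\in\cA,\quad0\le i\le d.
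\end{equation}
Here $E_i^{\alpha\beta}=1$ if $\alpha\ne\emptyset$ and $\beta=\alpha\ast i$, and $E_i^{\alpha\beta}=0$ otherwise. The functions $Q_i^{\alpha\beta}$ are in $C_b^\infty$, and
\begin{equation}\label{lower}
Q_i^{\alpha\beta}=0\quad\text{unless}\quad\|\beta\|<\|\alpha\|+\|i\|.
\end{equation}
Define $\cA\times\cA$ matrices by $b_{s,s}=S_{s,s}=I$ and
\[
d_tb_{s,t}(x)=\sum_ib_{s,t}(x)\big(E_i+Q_i(X_{s,t}(x))\big)\circ dW_t^i,\qquad d_tS_{s,t}=\sum_iS_{s,t}E_i\circ dW_t^i.
\]
If $\alpha\in\cA_1$ and $\beta=\alpha\ast w$, then $S_{s,t}^{\alpha\beta}$ is the iterated integral $W_{s,t}^w$ along the word $w$. The diagonal entries equal $1$, and all remaining entries vanish. In particular $S$ does not depend on $x$, and
\begin{equation}\label{chen}
S_{s,t}=S_{s,r}S_{r,t},\qquad S_{s,t}^{\alpha\beta}=\delta_{\alpha\beta}\quad\text{if }\|\beta\|\le\|\alpha\|.
\end{equation}
In the tame case $E_i=0$ for $i>d_1$, so that $S$ depends only on $B$. This is the only difference between the two cases.

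The next lemma is a form of Kusuoka's transport formula \cite{Ku} that includes the weight $Z$.

\begin{lemma}\label{commute}
Almost surely, $V_{[\alpha]}U_{s,t}=\sum_{\beta\in\cA}b_{s,t}^{\alpha\beta}\,U_{s,t}V_{[\beta]}$ for all $\alpha\in\cA$ and $s\le t$.
\end{lemma}

\begin{proof}
Let $W$ be piecewise linear, write $U=U_{s,t}$, and let $\mathbf V$ be the column $(V_{[\alpha]})_{\alpha\in\cA}$. Then $d_tU=\sum_iU\mathcal V_i\,dW^i$, and (\ref{structure}) gives
\[
d_t(U\mathbf VU^{-1})=-\sum_i\big(E_i+Q_i(X_{s,t})\big)\,U\mathbf VU^{-1}\,dW^i.
\]
So $b_{s,t}\,U\mathbf VU^{-1}$ is constant in $t$ and equals $\mathbf V$. Theorem \ref{rough} allows us to pass to the limit.
\end{proof}

\begin{lemma}\label{estimates}
For every $k$ there is a random variable $K\ge1$ in $L^{\infty-}$ such that, almost surely, for all $0\le s\le t\le1$, all $\tau\in(0,1]$ with $\tau\ge t-s$, all $p\in[1,\infty]$ and all $\alpha,\beta\in\cA$:
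\begin{enumerate}
\item[(1)] $\|1/Z_{s,t}\|_\infty$, $\|b_{s,t}\|_{C_b^k}$ and the norm of $U_{s,t}$ on the $L^p$ Sobolev space of order $k$ are at most $K$;
\item[(2)] $\|U_{s,t}\|_{p\to p}\le1+K\tau^{1/4}$;
\item[(3)] $\|b_{s,t}^{\alpha\beta}-S_{s,t}^{\alpha\beta}\|_{C_b^k}\le K\tau^{1/4}\,\tau^{(\|\beta\|-\|\alpha\|)/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We regard $\log Z$, $\log\det\nabla X$ and $b$ as additional components of the flow.

(1) If $\|\mathbf W\|_{\gamma,[s,t]}\le1$, Theorem \ref{rough}(c) bounds the three quantities by a constant. Following \cite{CaLL}, let $T_0=0$ and
\[
T_{n+1}=\inf\{t>T_n:\|\mathbf W\|_{\gamma,[T_n,t]}\ge1\}\wedge(T_n+1),\qquad\mathcal N=\min\{n:T_n\ge1\}.
\]
The increments of $(T_n)$ are independent and identically distributed, by the strong Markov property. They are positive, because $\mathbf W$ is also H\"older continuous with an exponent larger than $\gamma$. Since $\PP(T_n\le1)\le e^\mu(\E e^{-\mu T_1})^n$ for every $\mu>0$, all exponential moments of $\mathcal N$ are finite. Now
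\begin{gather*}
U_{s,t}=U_{s,r}U_{r,t},\qquad Z_{s,t}=Z_{s,r}\cdot(Z_{r,t}\circ X_{s,r}),\\
b_{s,t}=b_{s,r}\cdot(b_{r,t}\circ X_{s,r}).
\end{gather*}
Splitting off the pieces of the partition from the left, one at a time, bounds the three quantities by $C^{\mathcal N}\in L^{\infty-}$.

(2) and (3). Put $\varrho=1+\|\mathbf W\|_{\gamma,[0,1]}$ and $\varepsilon=\varrho\tau^\gamma\ge\sqrt\tau$. If $\varepsilon>1$, then $\tau^{-1}\le\varrho^3$. In this case both claims follow from (1) and Theorem \ref{rough}(a), after multiplying $K$ by a constant and a power of $\varrho$.

Let $\varepsilon\le1$. Put $\hat W_r^i=\varepsilon^{-\|i\|}(W_{s+\tau r}^i-W_s^i)$ for $0\le r\le(t-s)/\tau$. This driver has rough path norm at most $1$, and its time component has slope at most $1$. The flow $X$ is driven by $\hat W$ along the fields $\varepsilon^{\|i\|}V_i$. The functions $\varepsilon^{-1}\log Z$ and $\varepsilon^{-1}\log\det\nabla X$ are integrals against $\hat W$ whose integrands are bounded in $C_b^\infty$ uniformly in $\varepsilon$. Hence they are bounded by a constant, and $\|U_{s,t}\|_{p\to p}\le1+C\varepsilon$. This gives (2).

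The matrix $\hat b^{\alpha\beta}=\varepsilon^{\|\alpha\|-\|\beta\|}b^{\alpha\beta}$ solves
\[
d\hat b=\sum_i\hat b\,\big(E_i+\mu\hat Q_i(X)\big)\,d\hat W^i,\qquad\hat Q_i^{\alpha\beta}=\varepsilon^{\|\alpha\|+\|i\|-\|\beta\|-1}Q_i^{\alpha\beta},
\]
with $\mu=\varepsilon$. By (\ref{lower}) the $\hat Q_i$ are bounded in $C_b^\infty$ uniformly in $\varepsilon$. Treat $\mu\in[0,1]$ as one more coordinate, constant in time. Theorem \ref{rough}(c) then bounds $\partial_\mu\hat b$ in $C_b^k$ by a constant. At $\mu=0$ the solution is the rescaled matrix $S$. Hence $\|b^{\alpha\beta}-S^{\alpha\beta}\|_{C_b^k}\le C\varepsilon^{1+\|\beta\|-\|\alpha\|}$. Finally, by the choice of $\gamma$,
\[
\varepsilon\,(\varepsilon/\sqrt\tau)^{\|\beta\|-\|\alpha\|}\le\varepsilon\,(\varepsilon/\sqrt\tau)^\ell=\varrho^{\ell+1}\tau^{1/4},
\]
which gives (3).
\end{proof}

By (1) and dominated convergence, the following holds for almost every $Y$. The operators $\rho_{s,t}$ preserve $\cD_p$, with Sobolev bounds that are uniform in $s$ and $t$. Spatial derivatives commute with $\E_B$, and $\rho_{s,t}\varphi(x)$ is continuous in $(s,t,x)$. For fixed $Y$ the operators $U_{s,r}$ and $U_{r,t}$ are independent. This gives $\rho_{s,t}=\rho_{s,r}\rho_{r,t}$ for rational times, and then for all times by continuity.

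From now on $K$ is the variable of Lemma \ref{estimates} for $k=m$, and
\[
\bar K=(\E_BK^{4m})^{1/4}\in L^{\infty-}.
\]
By (2) we have $\|\rho_{s,t}\|_{p\to p}\le1+\bar K(t-s)^{1/4}\le2\bar K$.

\section{Regularity estimates on a single time interval}\label{sec:step}

Let $\mathbb D^\infty$ be the space of Malliavin smooth functionals of $(B,Y)$, and let $D^i$, $1\le i\le d_1$, be the derivative with respect to $B^i$. For an $\R^{d_1}$-valued process $u$ put $D_uF=\sum_i\int u^i(r)D_r^iF\,dr$. We use two standard facts \cite[Sections 1.5 and 2.2]{Nu}.

First, a Malliavin smooth $u$ has a Skorokhod integral $\xi\in\mathbb D^\infty$, and $\E[D_uF]=\E[\xi F]$ for $F\in\mathbb D^\infty$. Since $D_u$ annihilates functionals of $Y$, multiplying $F$ by such functionals gives $\E_B[D_uF]=\E_B[\xi F]$ almost surely.

Second, for $g\in C_b^\infty$ we have $U_{s,t}g(x)\in\mathbb D^\infty$ and
\begin{equation}\label{malliavin}
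D_r^i\,(U_{s,t}g)(x)=U_{s,r}\mathcal V_iU_{r,t}g(x),\qquad s<r<t.
\end{equation}
This is the usual formula for the derivative of the diffusion $(X,\log Z)$ in terms of its Jacobian.

Fix $\eta\in(0,1)$, to be chosen in Section \ref{sec:iter}. We begin by constructing directions that do not depend on $x$.

\begin{lemma}\label{block}
There is a constant $C_\eta$ with the following property. For every interval $J=[s,t]$ there is a random variable $\chi_J\in[0,1]$, and for every $\alpha\in\cA_1$ there are a process $u_J^\alpha$ supported in $J$ and a random variable $\xi_J^\alpha$, such that
\begin{enumerate}
\item[(a)] $\sum_{i=1}^{d_1}\int_Ju_J^{\alpha,i}(r)S_{r,t}^{(i)\beta}\,dr=|J|^{\|\alpha\|/2}\chi_J\,\delta_{\alpha\beta}$ for all $\beta\in\cA$;
\item[(b)] $\E_B[D_{u_J^\alpha}F]=\E_B[\xi_J^\alpha F]$ for $F\in\mathbb D^\infty$;
\item[(c)] $\E_B\big[(\xi_J^\alpha)^2+\|u_J^\alpha\|_{L^2}^2\big]\le C_\eta$;
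\item[(d)] $\E[1-\chi_J]\le e^{-2/\eta}$.
\end{enumerate}
All of them are functions of the increments of $W$ on $J$. In the tame case they depend only on $B$.
\end{lemma}

\begin{proof}
By Brownian scaling, with $u_J(r)=|J|^{-1/2}u((r-s)/|J|)$, it suffices to treat $J=[0,1]$. The Gram matrix
\begin{equation}\label{gram}
G^{\alpha\beta}=\sum_{i=1}^{d_1}\int_0^1S_{r,1}^{(i)\alpha}S_{r,1}^{(i)\beta}\,dr,\qquad\alpha,\beta\in\cA_1,
\end{equation}
is almost surely invertible; see the appendix. Choose a smooth $\vartheta:\R\to[0,1]$ that vanishes near $0$ and equals $1$ outside a small interval, so that $\chi=\vartheta(\det G)$ satisfies $\E[1-\chi]\le\frac12e^{-2/\eta}$. Put
\[
u^{\alpha,i}(r)=\chi\sum_{\beta\in\cA_1}(G^{-1})^{\alpha\beta}S_{r,1}^{(i)\beta}.
\]
Then (a) holds. The entries of $S$ and $G$ lie in a finite sum of Wiener chaoses, and $y\mapsto\vartheta(y)/y$ is in $C_b^\infty$. By Cramer's rule $u^\alpha$ is Malliavin smooth, and (b) holds with its Skorokhod integral $\xi^\alpha$.

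Choose $C_\eta$ so large that the $Y$-measurable event on which (c) holds for all $\alpha$ has probability at least $1-\frac12e^{-2/\eta}$. Multiply $\chi$, $u^\alpha$ and $\xi^\alpha$ by the indicator of this event. This preserves (a) and (b), and it gives (c) and (d). In the tame case the event is deterministic and the indicator equals $1$.
\end{proof}

For an interval $I$ of length $\tau$, let $R_I$ be the smallest number $R\ge1$ such that
\[
|S_{r,r'}^{\alpha\beta}|\le(R\sqrt\tau)^{\|\beta\|-\|\alpha\|}\qquad\text{for all }r\le r'\text{ in }I\text{ and }\|\beta\|>\|\alpha\|.
\]
The law of $R_I$ does not depend on $I$. By Theorem \ref{rough}(a) there is $c_*>0$ with $\E\exp(c_*R_I^2)\le2$.

\begin{definition}
Let $L\ge1$ be an integer, and divide the second half of $I$ into $L$ equal blocks $J_1,\dots,J_L$. Put $\bar\chi=L^{-1}\sum_n\chi_{J_n}$. We call $I$ \emph{$L$-good} if
\[
\E_B\exp(c_*R_I^2)\le e^L\qquad\text{and}\qquad\E_B[1-\bar\chi]\le\eta.
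\]
\end{definition}

This is a property of the observation path alone.

\begin{lemma}\label{good}
An interval fails to be $L$-good with probability at most $3e^{-L}$. In the tame case every interval is $1$-good. If $I$ is $L$-good, then $\E_BR_I^q\le C_qL^{q/2}$ for all $q\ge1$, with $C_q$ independent of $\eta$.
\end{lemma}

\begin{proof}
By Markov's inequality the first condition fails with probability at most $2e^{-L}$. The variables $\zeta_n=\E_B[1-\chi_{J_n}]$ are independent and lie in $[0,1]$. By convexity and (d), $\E e^{2\zeta_n/\eta}\le1+e^{2/\eta}\E\zeta_n\le2$. Thus
\[
\PP\Big(\sum_n\zeta_n>\eta L\Big)\le e^{-2L}2^L\le e^{-L}.
\]
In the tame case $\E_B$ may be replaced by $\E$ in both conditions, and they hold for $L=1$. Finally, the first condition gives $\PP_B(c_*R_I^2>L+y)\le e^{-y}$ for $y\ge0$, which implies the moment bound.
\end{proof}

For $\ba,\bb\in\cA^k$ write $\bb\succ\ba$ if $\|\beta_i\|\ge\|\alpha_i\|$ for all $i$ and $\|\bb\|>\|\ba\|$. The following estimate removes the leftmost derivative, up to three remainders.

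\begin{proposition}\label{step}
Let $I\subset[0,1]$ have length $\tau$ and right endpoint $t$. The following holds almost surely on the event that $I$ is $L$-good and $\bar K\tau^{1/4}\le1$. Let $s$ lie in the first half of $I$, let $p\in[1,\infty]$, $\psi\in\cD_p$ and $1\le k\le m$. Let $\ba=(\alpha,\ba')\in\cA_1^k$ and $a=\|\alpha\|$. Then
\begin{align}
\|V_\ba\rho_{s,t}\psi\|_p\le{}&C_\eta\,\tau^{-a/2}L^{(a-1)/2}\|V_{\ba'}\psi\|_p+2\sqrt\eta\,\|V_\ba\psi\|_p\nonumber\\
&+C\sum_{\bb\succ\ba}(\tau L)^{(\|\bb\|-\|\ba\|)/2}\|V_\bb\psi\|_p\label{stepeq}\\
&+C_\eta\bar K\tau^{1/4}L^{\ell m/2}\sum_{\bb\in\cA^k}\tau^{(\|\bb\|-\|\ba\|)/2}\|V_\bb\psi\|_p.\nonumber
\end{align}
\end{proposition}

\begin{proof}
Write $U=U_{s,t}$. For a random function $f$ and $g\in\cD_p$, the inequalities of Minkowski and Cauchy-Schwarz and Lemma \ref{estimates}(2) give
\begin{equation}\label{mink}
\|\E_B[f\,Ug]\|_p\le2\big(\E_B\|f\|_\infty^2\big)^{1/2}\|g\|_p.
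\end{equation}

\emph{Step 1: moving the derivatives inside.} Apply Lemma \ref{commute} $k$ times, together with the Leibniz rule. We claim that this gives
\begin{equation}\label{transport}
V_\ba U=\sum_{\bb\in\cA^k}\Big(\prod_{i=1}^kS_{s,t}^{\alpha_i\beta_i}+e^\bb\Big)UV_\bb
\end{equation}
with
\[
\|e^\bb\|_\infty\le CK^mR_I^{\ell m}\,\tau^{1/4}\,\tau^{(\|\bb\|-\|\ba\|)/2}.
\]
To see this, replace each $V_{[\beta]}$ by $\tau^{\|\beta\|/2}V_{[\beta]}$ and rescale $b$ accordingly. By Lemma \ref{estimates}(3), each rescaled entry of $b_{s,t}$ is a constant of modulus at most $R_I^\ell$ plus a function of $C_b^m$ norm at most $K\tau^{1/4}$. Every term of the rescaled $e^\bb$ is a product of at most $m$ such constants, functions or derivatives of functions, with a bounded coefficient. At least one of its factors is not one of the constants. This proves the claim.

By (\ref{chen}), the product in (\ref{transport}) equals $1$ for $\bb=\ba$. It is bounded by $(R_I\sqrt\tau)^{\|\bb\|-\|\ba\|}$ for $\bb\succ\ba$, and it vanishes otherwise. Take $\E_B$, and use (\ref{mink}) and Lemma \ref{good}. We find that $\|V_\ba\rho_{s,t}\psi-\rho_{s,t}V_\ba\psi\|_p$ is bounded by the last two terms of (\ref{stepeq}).

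\emph{Step 2: an averaged integration by parts.} It remains to estimate $\rho_{s,t}V_{[\alpha]}g$ for $g=V_{\ba'}\psi$. The blocks $J_n=[t_{n-1},t_n]$ lie in $[s,t]$ and have length $\sigma=\tau/(2L)$. Put
\[
v=\frac{\sigma^{-a/2}}{L}\sum_{n=1}^Lu_{J_n}^\alpha,\qquad\Xi=\frac{\sigma^{-a/2}}{L}\sum_{n=1}^L\xi_{J_n}^\alpha.
\]
The $u_{J_n}^\alpha$ have disjoint supports. For fixed $Y$ the $\xi_{J_n}^\alpha$ are independent, and they are centred by Lemma \ref{block}(b) with $F=1$. Hence
\begin{equation}\label{variance}
\E_B\big[\Xi^2+\|v\|_{L^2}^2\big]\le C_\eta\sigma^{-a}L^{-1}\le C_\eta\tau^{-a}L^{a-1}.
\end{equation}
By (\ref{malliavin}) and Lemma \ref{commute},
\begin{equation}\label{Dv}
D_v(Ug)=\sum_{i=1}^{d_1}\int_s^tv^i(r)\Big(c_i(X_{s,r})\,Ug+\sum_{\beta\in\cA}b_{r,t}^{(i)\beta}(X_{s,r})\,UV_{[\beta]}g\Big)dr.
\end{equation}
By (\ref{chen}) and Lemma \ref{block}(a),
\[
q^\beta:=\sum_i\int_s^tv^i(r)S_{r,t}^{(i)\beta}\,dr=\frac1L\sum_{n=1}^L\chi_{J_n}S_{t_n,t}^{\alpha\beta}.
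\]
Thus $q^\beta=\bar\chi\,\delta_{\alpha\beta}$ if $\|\beta\|\le a$, and $|q^\beta|\le(R_I\sqrt\tau)^{\|\beta\|-a}$ otherwise. We may now write (\ref{Dv}) as
\[
D_v(Ug)=\sum_{\beta\in\cA}(q^\beta+\tilde e^\beta)\,UV_{[\beta]}g,\qquad\|\tilde e^\beta\|_\infty\le CK\|v\|_{L^2}\,\tau^{1/4}\tau^{\|\beta\|/2}.
\]
Here we used Lemma \ref{estimates}(3) and $\|v\|_{L^1}\le\sqrt\tau\|v\|_{L^2}$. The term with $c_i$ is included in $\tilde e^\emptyset$.

Lemma \ref{block}(b) gives $\E_B[D_v(Ug)(x)]=\E_B[\Xi\,Ug(x)]$, at first almost surely for fixed $(s,x,g)$. With the version (\ref{Dv}), both sides are continuous in $(s,x)$, and in $g$ under bounded pointwise convergence of $g$ and $\nabla g$. So one null set serves for all $(s,x,g)$. Rearranging,
\begin{align*}
\rho_{s,t}V_{[\alpha]}g={}&\E_B[\Xi\,Ug]+\E_B[(1-\bar\chi)\,UV_{[\alpha]}g]\\
&-\sum_{\|\beta\|>a}\E_B[q^\beta\,UV_{[\beta]}g]-\sum_{\beta\in\cA}\E_B[\tilde e^\beta\,UV_{[\beta]}g].
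\end{align*}
These four terms are bounded by the four terms of (\ref{stepeq}), in order. For the first three use (\ref{mink}), together with (\ref{variance}), $\E_B(1-\bar\chi)^2\le\eta$ and Lemma \ref{good} respectively. For the last, H\"older's inequality gives
\[
\E_B\big[\|v\|_{L^2}K(1+K\tau^{1/4})\big]\le2\bar K\big(\E_B\|v\|_{L^2}^2\big)^{1/2},
\]
and we apply (\ref{variance}) again.
\end{proof}

\section{Proof of Proposition \ref{onesided}: one time scale for each degree}\label{sec:iter}

The choice of scales is motivated as follows. If $F_a$ is the cost of a derivative of degree $a$, then (\ref{stepeq}) reads roughly $F_a\lesssim\tau^{-a/2}L^{(a-1)/2}+\sqrt{\tau L}\,F_{a+1}$. Balancing the two terms, from $a=\ell$ downwards, suggests time scales with $\tau_{a+1}/\tau_a=L^{2/(a+1)}$. This is the source of the harmonic sums in (\ref{kappa}).

\subsection{Some preliminaries}

We need two properties of the exponents:
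\begin{align}
\kappa_\ell(b+1)-\kappa_\ell(b)&=\theta_b-\tfrac12,&&1\le b<\ell,\label{increment}\\
\kappa_\ell(a+b)&\le\kappa_\ell(a)+\kappa_\ell(b),&&a,b\ge1,\ a+b\le\ell.\label{subadd}
\end{align}
The first follows from $(b+1)\theta_{b+1}=(b+1)\theta_b-1$. In the second, the right side minus the left equals $a(\theta_a-\theta_{a+b})+b(\theta_b-\theta_{a+b})-\frac12$, and $a(\theta_a-\theta_{a+b})\ge\frac a{a+1}\ge\frac12$.

Let $H=[s_0,s_0+T]$. A \emph{grid interval of generation} $n\ge0$ is a subinterval of $H$ of length $2^{-n}T$ with endpoints in $s_0+2^{-n-1}T\,\mathbb Z$. Let $L_H$ be the least integer $L\ge1$ such that, for every $n$, all grid intervals of generation $n$ are $(L+n)$-good. By Lemma \ref{good},
\[
\PP(L_H>L)\le\sum_{n\ge0}2^{n+1}\cdot3e^{-L-n}\le Ce^{-L}.
\]
Let $\Lambda(r)=L_H+\log_2(T/r)$. In the tame case put instead $L_H=1$ and $\Lambda\equiv1$. In both cases every grid interval of length $\tau$ is $\Lambda(\tau)$-good.

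For $0<r\le T$ set
\[
F_\ba(r)=r^{-\|\ba\|/2}\Lambda(r)^{\kappa(\ba)}\ge1.
\]
Then $F_\ba(r')\le CF_\ba(r)$ for $r/2\le r'\le r$.

Besides $\eta$, the proof uses a large exponent $\nu_0$, depending only on $\ell$ and $m$, and two small constants $\epsilon,\delta\in(0,\frac12]$. They will be fixed in the order $\nu_0$, then $\eta$ and $\epsilon$, then $\delta$. Since $\Lambda(r)^{\nu_0}\le CL_H^{\nu_0}r^{-1/8}$, there is a constant $c_\delta>0$ such that
\begin{equation}\label{r0}
\bar Kr^{1/4}\Lambda(r)^{\nu_0}\le\delta\qquad\text{for }0<r\le r_0:=\min\big\{T,\ c_\delta(\bar KL_H^{\nu_0})^{-8}\big\}.
\end{equation}

\subsection{Proof of Proposition \ref{onesided}}

We work outside the null sets of Proposition \ref{step} for all grid intervals and all $L$. Fix $t\in H$ with $t>s_0$, $p\in[1,\infty]$ and $\varphi\in\cD_p$ with $\|\varphi\|_p=1$. Put $\psi_s=\rho_{s,t}\varphi$ and, for $0\le k\le m$,
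\[
\Gamma_k=\sup\Big\{\frac{\|V_\ba\psi_s\|_p}{F_\ba(t-s)}:\ \ba\in\cA^k,\ s\in H,\ 0<t-s\le r_0\Big\}.
\]
These numbers are finite by Lemma \ref{estimates}(1), because $\varphi\in\cD_p$. They increase with $k$, since $\emptyset\in\cA$, and $\Gamma_0\le2$. We show that $\Gamma_k\le C\Gamma_{k-1}$.

Fix $s$ as in the supremum. Put $r=t-s$ and $\Lambda=\Lambda(r)$, and write $F_\ba$ for $F_\ba(r)$. Tuples with an empty entry contribute at most $\Gamma_{k-1}$, so let $\ba\in\cA_1^k$.

\emph{Step 1: the first entry of $\ba$ has the smallest degree.} Call this degree $a$. Choose $\tau=2^{-n}T$ with
\[
\tfrac12\epsilon r\Lambda^{-2\theta_a}<\tau\le\epsilon r\Lambda^{-2\theta_a}.
\]
As $s+\tau\le s+r/2$, there is a grid interval of length $\tau$ whose first half contains $s$. Its right endpoint $s'$ satisfies $r/2\le t-s'\le r$. It is $L$-good for $L=\Lambda(\tau)$, and
\[
L\le\Lambda+\log_2(2/\epsilon)+2\theta_a\log_2\Lambda\le C\log(1/\epsilon)\,\Lambda.
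\]
Also $\bar K\tau^{1/4}\le1$ by (\ref{r0}). We apply Proposition \ref{step} to $\psi_s=\rho_{s,s'}\psi_{s'}$, using
\[
\|V_\bb\psi_{s'}\|_p\le C\Gamma_kF_\bb\quad(\bb\in\cA^k),\qquad\|V_{\ba'}\psi_{s'}\|_p\le C\Gamma_{k-1}F_{\ba'}.
\]
We bound the four terms of (\ref{stepeq}) in turn.

By (\ref{kappa}), $\tau^{-a/2}L^{(a-1)/2}\le C_\epsilon r^{-a/2}\Lambda^{\kappa_\ell(a)}$. So the first term is at most $C_{\eta,\epsilon}\Gamma_{k-1}F_\ba$. The second is at most $C\sqrt\eta\,\Gamma_kF_\ba$.

In the third term, the degrees of $\bb$ arise from those of $\ba$ by $\|\bb\|-\|\ba\|\ge1$ steps $b\to b+1$. Each step has $a\le b<\ell$, since $a$ is the smallest degree. By (\ref{increment}), such a step multiplies $(\tau L)^{\|\cdot\|/2}F_{\,\cdot}$ by
\[
\sqrt{\tau L}\;r^{-1/2}\Lambda^{\theta_b-1/2}\le C\sqrt{\epsilon\log(1/\epsilon)}\;\Lambda^{\theta_b-\theta_a}\le C\sqrt{\epsilon\log(1/\epsilon)}.
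\]
So the third term is at most $C\sqrt{\epsilon\log(1/\epsilon)}\,\Gamma_kF_\ba$.

In the fourth term,
\[
L^{\ell m/2}\tau^{(\|\bb\|-\|\ba\|)/2}\frac{F_\bb}{F_\ba}=L^{\ell m/2}\Big(\frac\tau r\Big)^{(\|\bb\|-\|\ba\|)/2}\Lambda^{\kappa(\bb)-\kappa(\ba)}\le C_\epsilon\Lambda^{\nu_0}
\]
if $\nu_0$ is large enough in terms of $\ell$ and $m$. We also take $\nu_0\ge\kappa(\bb)$ for all $\bb\in\cA^m$. By (\ref{r0}), the fourth term is at most $C_{\eta,\epsilon}\delta\,\Gamma_kF_\ba$.

The constants $C$ without subscripts do not depend on $\eta$, $\epsilon$ or $\delta$. We may therefore choose first $\eta$ and $\epsilon$, and then $\delta$, so small that for all $k\le m$
\begin{equation}\label{contract}
\|V_\ba\psi_s\|_p\le\big(C\Gamma_{k-1}+\tfrac12\Gamma_k\big)F_\ba.
\end{equation}
These choices are deterministic and independent of $H$. In (\ref{contract}) and below, $C$ may depend on them.

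\emph{Step 2: reordering.} Exchange two adjacent factors $V_{[\alpha]}$ and $V_{[\beta]}$ of $V_\ba$, of degrees $a$ and $b$. This leaves $F_\ba$ unchanged. It changes $V_\ba$ by a product of $k-1$ vector fields, one of which is $[V_{[\alpha]},V_{[\beta]}]$. By the Jacobi identity, this bracket is an integer combination of fields $V_{[\alpha\ast w]}$, where $w$ runs over rearrangements of $\beta$.

If $a+b\le\ell$, we obtain monomials $V_\bb$ with $\bb\in\cA^{k-1}$, and $F_\bb\le F_\ba$ by (\ref{subadd}). If $a+b>\ell$, the UFG condition and the Leibniz rule give a $C_b^\infty$-combination of monomials $V_\bb$ with $\bb\in\cA^{k-1}$ and $\|\bb\|<\|\ba\|$. For these, $F_\bb\le r^{1/2}\Lambda^{\nu_0}F_\ba\le F_\ba$ by (\ref{r0}).

In both cases the exchange alters $\|V_\ba\psi_s\|_p$ by at most $C\Gamma_{k-1}F_\ba$. Fewer than $k$ exchanges bring an entry of smallest degree to the front. So (\ref{contract}) holds, with a larger $C$, for all $\ba\in\cA^k$.

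\emph{Step 3: conclusion.} Taking the supremum in (\ref{contract}) and using $\Gamma_k<\infty$, we get $\Gamma_k\le2C\Gamma_{k-1}$. Hence $\Gamma_m\le C$, which is (\ref{onesidedeq}) for $t-s\le r_0$. If $t-s>r_0$, then $r_0=c_\delta(\bar KL_H^{\nu_0})^{-8}$, and
\[
\|V_\ba\rho_{s,t}\|_{p\to p}\le\|V_\ba\rho_{s,s+r_0}\|_{p\to p}\|\rho_{s+r_0,t}\|_{p\to p}\le C\bar KF_\ba(r_0)\le C(\bar KL_H)^\nu
\]
for a suitable $\nu$. This proves Proposition \ref{onesided}, and with it Theorem \ref{main}.\ \rule{0.5em}{0.5em}

\section{Proof of Theorem \ref{sharp}: optimality of the exponents}\label{sec:sharp}

In our example the observation rotates an orthonormal frame, and the signal diffuses along the first vector of that frame.

Take $d_1=1$, $d_2=\ell-1$ and $x=(O,z)\in\R^{\ell\times\ell}\times\R^\ell$. For $1\le k<\ell$ let $\Theta_k$ be the skew-symmetric matrix with $\Theta_ke_k=e_{k+1}$, $\Theta_ke_{k+1}=-e_k$ and $\Theta_ke_a=0$ otherwise. Let $\zeta$ be a smooth compactly supported function of the Euclidean norm $|O|^2$ that equals $1$ near $|O|^2=\ell$. Define
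\[
V_0=0,\qquad V_1=\zeta\,(Oe_1)\cdot\nabla_z,\qquad V_{1+k}=\zeta\,(O\Theta_k)\cdot\nabla_O.
\]
These fields are in $C_b^\infty$ and annihilate $\zeta$. For $v\in\R^\ell$,
\[
[\zeta^n(Ov)\cdot\nabla_z,V_1]=0,\qquad[\zeta^n(Ov)\cdot\nabla_z,V_{1+k}]=-\zeta^{n+1}(O\Theta_kv)\cdot\nabla_z.
\]
So each $V_{[\alpha]}$ with $\alpha\in A_1$ of degree $n$ is either zero or $\pm\zeta^n(Oe_a)\cdot\nabla_z$ with $a\le\min(n,\ell)$. For $\beta_a=(1,2,\dots,a)$ we get $V_{[\beta_a]}=\pm\zeta^a(Oe_a)\cdot\nabla_z$. Hence the UFG condition of order $\ell$ holds.

After scaling, the frame will be close to a chain of iterated integrals. The following lemma about this chain is proved in the appendix.

\begin{lemma}\label{tube}
There is a constant $C_0$, depending only on $\ell$, with the following property. For each real $L\ge1$ there is a point $y(0)\in\R^\ell$, with $L^{\kappa_\ell(a)}\le y_a(0)\le C_0L^{\kappa_\ell(a)}$, such that the solution of
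\begin{equation}\label{chain}
dy_a=y_{a+1}\,dY^a\quad(1\le a<\ell),\qquad dy_\ell=0,
\end{equation}
satisfies
\[
\PP\Big(\int_0^1y_1(r)^2dr\le C_0\ \text{ and }\ y_a(1)\ge C_0^{-1}L^{\kappa_\ell(a)}\text{ for all }a\Big)\ge e^{-C_0L}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $O_t$ be the orthogonal matrix that solves $dO_t=\sum_kO_t\Theta_k\circ dY_t^k$ with $O_0=I$. For $O$ near $I$,
\[
X_{0,t}(O,z)=\Big(OO_t,\ z+O\int_0^tO_se_1\,dB_s\Big).
\]
Given $Y$, the second component is Gaussian. Let $\alpha_i=\beta_{a_i}$, fix $\xi\in\R^\ell$, and put $f_a(s)=\xi\cdot O_se_a$. We claim that, for every $p$,
\begin{equation}\label{multiplier}
\|\mathcal T_t\|_{p\to p}\ge\frac12\prod_{i\le j}|f_{a_i}(0)|\prod_{i>j}|f_{a_i}(t)|\,\exp\Big(-\frac12\int_0^tf_1(s)^2ds\Big).
\end{equation}
Take $\varphi(O,z)=\psi(O)\phi(\varepsilon z)e^{\mathrm i\xi\cdot z}$, where $\psi,\phi\in C_0^\infty$ are not zero and $\psi$ is supported near $O_t$. Then
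\[
\mathcal T_t\varphi(O,z)=\psi(OO_t)\,e^{\mathrm i\xi\cdot z}\big(\mathfrak m(O)\phi(\varepsilon z)+e_\varepsilon(O,z)\big),
\]
where $\|e_\varepsilon(O,\cdot)\|_p/\|\phi(\varepsilon\,\cdot)\|_p\to0$ as $\varepsilon\to0$, uniformly in $O$ near $I$, and
\[
|\mathfrak m(O)|=\prod_{i\le j}|\xi\cdot Oe_{a_i}|\prod_{i>j}|\xi\cdot OO_te_{a_i}|\,\exp\Big(-\frac12\int_0^t(\xi\cdot OO_se_1)^2ds\Big).
\]
The map $O\mapsto OO_t$ preserves Lebesgue measure. Let $\varepsilon\to0$, and then shrink the support of $\psi$ to $O_t$. This gives (\ref{multiplier}); the factor $\frac12$ allows for passing to real and imaginary parts.

In It\^o form,
\[
df_a=f_{a+1}\,dY^a-f_{a-1}\,dY^{a-1}-\tfrac12n_af_a\,ds,
\]
where $f_0=f_{\ell+1}=0$, $n_1=n_\ell=1$ and $n_a=2$ otherwise. Let
\[
t_n=e^{-n^2},\qquad T_n=t_n-t_{n+1},\qquad\delta_n=t_{n+1}/T_n,\qquad L_n=C_0^{-1}\log n,
\]
for $n$ so large that $L_n\ge1$. Put $\hat Y_r=T_n^{-1/2}(Y_{t_{n+1}+T_nr}-Y_{t_{n+1}})$ for $-\delta_n\le r\le1$. Let $y^{(n)}$ be the solution in Lemma \ref{tube} with $L=L_n$, driven by $\hat Y$ on $[0,1]$, and extend it as a constant to $[-\delta_n,0]$. The corresponding events of Lemma \ref{tube} are independent, and the $n$-th has probability at least $1/n$. By the Borel-Cantelli lemma, infinitely many of them occur almost surely.

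For each $n$ take $\xi_a=T_n^{-a/2}y_a^{(n)}(0)$ and put $\hat f_a(r)=T_n^{a/2}f_a(t_{n+1}+T_nr)$. Then $\hat f(-\delta_n)=y^{(n)}(0)$ and
\[
d\hat f_a=\hat f_{a+1}\,d\hat Y^a-T_n\big(\hat f_{a-1}\,d\hat Y^{a-1}+\tfrac12n_a\hat f_a\,dr\big).
\]
This is a linear equation with bounded coefficients, which differ from those of (\ref{chain}) by $O(T_n)$. The inequalities of Doob and Gronwall give
\[
\E\sup_{-\delta_n\le r\le1}|\hat f(r)-y^{(n)}(r)|^2\le C(\delta_n+T_n^2)\,|y^{(n)}(0)|^2.
\]
The right side is at most $Ce^{-2n}$ times a power of $\log n$, so it is summable. Hence the supremum tends to $0$ almost surely. Also $\delta_n|y^{(n)}(0)|^2\to0$.

It follows that there are constants $c,C>0$ such that, almost surely, for infinitely many $n$,
\[
\int_0^{t_n}f_1^2\,ds=\int_{-\delta_n}^1\hat f_1^2\,dr\le C,\qquad\min\big(|f_a(0)|,|f_a(t_n)|\big)\ge c\,t_n^{-a/2}L_n^{\kappa_\ell(a)}
\]
for all $a$. Since $\lambda(t_n)=\log(e+n^2)\le CL_n$, the theorem follows from (\ref{multiplier}).
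\end{proof}

\section{Appendix}

\subsection{Invertibility of the matrix (\ref{gram})}

This is a qualitative form of a fact used in \cite{Ku}. If $G$ has a null vector $\mu$, then $\sum_w\mu_{i\ast w}W_{r,1}^w=0$ for all $r\in[0,1]$ and all $1\le i\le d_1$. By time reversal it suffices to show that, almost surely, the functions $r\mapsto W_{0,r}^w$ are linearly independent, where $w$ runs over the words of length at most $n$ and $W^\emptyset=1$.

Choose a sequence of partitions along which all the quadratic covariations
\[
\langle W_{0,\cdot}^{w\ast k},W^i\rangle_r=\delta_{ik}\int_0^rW_{0,s}^w\,ds,\qquad i\ge1,
\]
converge almost surely. By bilinearity they then converge for all linear combinations, including those whose coefficients depend on the path. We argue by induction on $n$. Suppose that $\sum_w\mu_wW_{0,r}^w\equiv0$. Taking $r=0$ gives $\mu_\emptyset=0$. The covariation with $W^i$ gives $\sum_w\mu_{w\ast i}W_{0,r}^w\equiv0$, so $\mu_{w\ast i}=0$ for $i\ge1$ by the induction hypothesis. Differentiating what remains gives $\sum_w\mu_{w\ast0}W_{0,r}^w\equiv0$, so $\mu_{w\ast0}=0$ as well.

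\subsection{Proof of Lemma \ref{tube}}

We construct a positive profile $g$ and bound from below the probability that $y$ stays within a constant factor of it. Let $\tau_b=L^{-2\theta_b}$, so that $\tau_\ell=1$ and $\tau_b/\tau_{b-1}=L^{2/b}$. For $0\le r\le\frac12$ put
\begin{gather*}
v_b(r)=\frac{\tau_b}{(\tau_b+r)^2}\quad(1\le b<\ell),\qquad v_\ell\equiv1,\\
\Sigma_a=\sum_{b\ge a}v_b,\qquad g_a=L^{(a-1)/2}\,\Sigma_a^{a/2}.
\end{gather*}
Extend these functions to $[0,1]$ by the symmetry $r\mapsto1-r$. Then $g_\ell$ is constant and $\int_0^1g_1^2=\int_0^1\Sigma_1\le2\ell$. Since $\tau_a^{-1}\le\Sigma_a(0)\le\ell\tau_a^{-1}$, we have
\[
L^{\kappa_\ell(a)}\le g_a(0)=g_a(1)\le CL^{\kappa_\ell(a)}.
\]

We claim that, for $a<\ell$,
\begin{equation}\label{cost}
\int_0^1k_a\,dr\le CL,\qquad\text{where }k_a=\Big(\frac{g_{a+1}}{g_a}\Big)^2+\Big(\frac{\dot g_a}{g_{a+1}}\Big)^2.
\end{equation}
The first summand equals $L\Sigma_{a+1}^{a+1}/\Sigma_a^a\le L\Sigma_{a+1}$, and its integral is at most $2\ell L$. For the second it suffices to consider $r\le\frac12$. There $|\dot\Sigma_a|\le2\Sigma_a/(\tau_a+r)$, so
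\[
\Big(\frac{\dot g_a}{g_{a+1}}\Big)^2\le\frac{a^2}{L(\tau_a+r)^2}\cdot\frac{\Sigma_a^a}{\Sigma_{a+1}^{a+1}}.
\]
For $r\le\tau_{a+1}$ we have $\Sigma_a\le\ell/\tau_a$ and $\Sigma_{a+1}\ge1/(4\tau_{a+1})$. This range contributes at most $CL^{-1}(\tau_{a+1}/\tau_a)^{a+1}=CL$. Now let $\tau_{b-1}\le r\le\tau_b$ with $a+2\le b\le\ell$. Then $v_a\le\tau_a/r^2\le4v_{a+1}$, so $\Sigma_a\le5\Sigma_{a+1}$. Also $\Sigma_{a+1}\ge v_b\ge1/(4\tau_b)$. This range contributes at most $CL^{-1}\tau_b/\tau_{b-1}\le C$. This proves (\ref{cost}).

Start (\ref{chain}) at $y(0)=g(0)$ and put $x_a=\log(y_a/g_a)$, so that $x_\ell\equiv0$. Let $T$ be the first time at which $\max_a|x_a|=\pi/2$. Up to time $T$, for $a<\ell$,
\[
dx_a=\sigma_a\,dY^a+\mu_a\,dr,\qquad\sigma_a=\frac{y_{a+1}}{y_a},\qquad\mu_a=-\frac{\sigma_a^2}2-\frac{\dot g_a}{g_a}.
\]
Moreover $\sigma_a$ is within a factor $e^\pi$ of $g_{a+1}/g_a$. Hence $\sigma_a^2+\mu_a^2/\sigma_a^2\le C_1k_a$ for a constant $C_1$. The drift of $\cos^2x_a$ is
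\[
\sigma_a^2(\sin^2x_a-\cos^2x_a)-2\mu_a\sin x_a\cos x_a\ge-\Big(\sigma_a^2+\frac{\mu_a^2}{\sigma_a^2}\Big)\cos^2x_a,
\]
by completing the square. The $x_a$ are driven by different components of $Y$, so they have no covariation. Therefore
\[
\exp\Big(C_1\sum_{a<\ell}\int_0^{r\wedge T}k_a\,ds\Big)\prod_{a<\ell}\cos^2x_a(r\wedge T),\qquad0\le r\le1,
\]
is a bounded submartingale that starts at $1$. At $r=1$ it vanishes on $\{T\le1\}$, and by (\ref{cost}) it is at most $e^{CL}$. Hence $\PP(T>1)\ge e^{-CL}$. On $\{T>1\}$ we have $e^{-\pi/2}g_a\le y_a\le e^{\pi/2}g_a$ on $[0,1]$ for all $a$, and the lemma follows.\ \rule{0.5em}{0.5em}

\begin{thebibliography}{99}

\bibitem{BC} A. Bain and D. Crisan, \emph{Fundamentals of Stochastic Filtering}, Springer, 2009.

\bibitem{BOZ} F. Baudoin, C. Ouyang and X. Zhang, Smoothing effect of rough differential equations driven by fractional Brownian motions, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 52 (2016); arXiv:1304.4838.

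\bibitem{BM} J.-M. Bismut and D. Michel, Diffusions conditionnelles I, II, \emph{J. Funct. Anal.} 44 (1981) and 45 (1982).

\bibitem{BCN} F. Bugini, M. Coghi and T. Nilssen, Malliavin calculus for rough stochastic differential equations, arXiv:2402.12056.

\bibitem{CaLL} T. Cass, C. Litterer and T. Lyons, Integrability and tail estimates for Gaussian rough differential equations, \emph{Ann. Probab.} 41 (2013).

\bibitem{CM} M. Chaleyat-Maurel and D. Michel, Hypoellipticity theorems and conditional laws, \emph{Z. Wahrsch. Verw. Gebiete} 65 (1984).

\bibitem{CLL} D. Crisan, C. Litterer and T. Lyons, Kusuoka-Stroock gradient bounds for the solution of the filtering equation, \emph{J. Funct. Anal.} 268 (2015); arXiv:1311.0480.

\bibitem{FV} P. Friz and N. Victoir, \emph{Multidimensional Stochastic Processes as Rough Paths}, Cambridge University Press, 2010.

\bibitem{HM} M. Hairer and J. C. Mattingly, Ergodicity of the 2D Navier-Stokes equations with degenerate stochastic forcing, \emph{Ann. of Math.} 164 (2006).

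\bibitem{Kr} N. V. Krylov, Hypoellipticity for filtering problems of partially observable diffusion processes, \emph{Probab. Theory Related Fields} 161 (2015).

\bibitem{Ku} S. Kusuoka, Malliavin calculus revisited, \emph{J. Math. Sci. Univ. Tokyo} 10 (2003).

\bibitem{KSp} S. Kusuoka and D. Stroock, The partial Malliavin calculus and its application to non-linear filtering, \emph{Stochastics} 12 (1984).

\bibitem{KS} S. Kusuoka and D. Stroock, Applications of the Malliavin calculus III, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 34 (1987).

\bibitem{Nu} D. Nualart, \emph{The Malliavin Calculus and Related Topics}, 2nd ed., Springer, 2006.

\bibitem{PP} A. Pascucci and A. Pesce, Backward and forward filtering under the weak H\"ormander condition, arXiv:2006.13325.

\bibitem{Q} J. Qiu, $L^2$-theory of linear degenerate SPDEs and $L^p$ ($p>0$) estimates for the uniform norm of weak solutions, arXiv:1503.06162.

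\end{thebibliography}

\end{document}
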